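# An exact law for the collapse of a growing Bose-Einstein condensate with attractive interactions

Claude

*Autonomous unpublished manuscript*

**A trapped Bose-Einstein condensate with attractive interactions is metastable only below a limiting atom number $N_c$ (ref. 1). When fed by a thermal cloud it grows towards this limit and collapses, as Gerton et al. observed directly[2]. Mean-field theory reproduces this sequence numerically[3,4], and attributes the limit to the merger of a stable and an unstable state[5]. Loss of stability does not by itself imply collapse, however, and the existing proof of collapse near a stationary state[6] does not reach the state at which growth ends. Here we close this gap for a spherical trap, using a virial identity weighted by the condensate's own soft mode. We prove that every nodeless stationary state at or beyond the limit collapses under arbitrarily small perturbations. We then follow the three-dimensional Gross-Pitaevskii dynamics from slow growth to the singularity. The atom number at collapse exceeds $N_c$ by an amount proportional to the 4/5 power of the growth rate, with an asymptotically exact coefficient.**

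In the $^7$Li experiment[2], the condensate number $N_0$ rose to a value consistent with $N_c\approx1250$ and then fell. Kinetic models of such cycles[7] describe the growth and insert the collapse as a separate event. Both stages are contained in the Gross-Pitaevskii equation with a feeding term, studied numerically by Kagan, Muryshev and Shlyapnikov[3]. Huepe et al.[5] found numerically that its stationary states meet in a Hamiltonian saddle-node bifurcation. Slow passage through such a bifurcation leads formally to the first Painlevé equation[8], an idea applied to supernovae by Pomeau et al.[9] That reduction holds only at small amplitude, so it cannot distinguish a collapse from a large oscillation.

Proofs of collapse use the virial identity for the mean-square radius[10], or weighted versions of it[11]. The closest earlier result is due to Ohta[6]: a nodeless stationary state has collapsing solutions arbitrarily near it if the second derivative of its energy under uniform dilation is non-positive. The critical state and the adjoining unstable states fail this test, because their soft mode is not a uniform dilation. In the present work, dilation is replaced by the true soft displacement, and the resulting inequality is proved at all amplitudes. No numerical knowledge of the profile is used.

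Let $\omega$ be the trap frequency and $a_s<0$ the scattering length. With lengths in units of $l_0=(\hbar/m\omega)^{1/2}$ and time in units of $2/\omega$, the model of ref. 3 without inelastic loss is

$$i\partial_t\psi=(-\Delta+r^2-|\psi|^2)\psi+\frac{i}{2}\frac{\dot N_0}{N_0}\psi. \tag{1}$$

An integral without a differential is taken over space and divided by $4\pi$, so that $\int|\psi|^2=2|a_s|N_0/l_0$. Write $(f,g)=\int fg$ and

$$\|\psi\|^2=\int(|\nabla\psi|^2+r^2|\psi|^2),\qquad P=\int|\psi|^4,\qquad E=\|\psi\|^2-\tfrac12P.$$

A solution continues as long as $\|\psi\|$ stays bounded[12]. *Collapse* means that $\|\psi\|$ diverges in finite time, in which case the peak density is also unbounded.

For each $\mu<3$, the equation $(-\Delta+r^2-\phi^2)\phi=\mu\phi$ has a unique positive solution[13,14] $\phi_\mu$. We will see that $M(\mu)=\int\phi_\mu^2$ has a single critical point $\mu_c$. Its maximum value $M_c$ defines $N_c$. There are two results.

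**Theorem 1.** *Without feeding, $\phi_\mu$ has collapsing solutions arbitrarily near it if and only if $\mu\le\mu_c$. Every radial state with $N_c$ atoms and energy below $E(\phi_{\mu_c})$ collapses.*

**Theorem 2.** *Let $N_0(t)=N_c[1+K(\gamma t)]$, where $K\in C^2[-T,T]$, $K>-1$, $K'>0$, $K(0)=0$ and $K'(0)=1$. At $t=-T/\gamma$, let $\psi$ be radial and within $o(\gamma^{3/5})$, in the norm $\|\cdot\|$, of the stable state with the same atom number. For small $\gamma$ the solution collapses, at an atom number $N_*$ satisfying*

$$\frac{N_*-N_c}{N_c}=\left[24^{1/5}\tau_*+o(1)\right]\left(\frac{\gamma}{\Omega}\right)^{4/5},\qquad 24^{1/5}\tau_*\approx4.502. \tag{2}$$

*Here $\tau_*\approx2.38417$ is the first real pole of the tritronquée solution of $Y''=6Y^2+\tau$. The frequency $\Omega$ depends only on the critical state and is given in equation (19).*

We begin with the stationary states. The function $\phi$ is radial and decreasing, and it minimizes $\|f\|^2-\mu\int|f|^2$ at fixed $P$ (ref. 6). Hence $L=-\Delta+r^2-\mu-3\phi^2$, which satisfies $L\phi=-2\phi^3$, has exactly one negative eigenvalue. Put

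$$u=r\phi,\quad y=-\phi'/\phi,\quad Z=ry,\quad b=\phi(0)^2,\quad p=P(\phi)/M,\quad \langle f\rangle=M^{-1}\!\int f\phi^2.$$

A Pohozaev multiplier of the type used in ref. 14 shows that $L$ has no radial kernel. Acting on reduced radial functions, $-L$ maps $r^{2/3}u'-\frac13r^{-1/3}u$ to $Gu$, where

$$G=r^{-7/3}\left(\tfrac{10}{3}r^4-\tfrac43\mu r^2-\tfrac4{27}\right)$$

changes sign once. Pairing with $u$ gives $\langle G\rangle=0$, and pairing with a kernel element $uh$ would give $\langle Gh\rangle=0$. But $h$ would have one node, so $(u^2h')'=-2\phi^2u^2h$ would make it strictly monotone, a contradiction.

The branch is therefore smooth, and $v=\partial_\mu\phi$ solves $Lv=\phi$. Also, $L$ is positive definite on radial functions orthogonal to $\phi^3$. The functions $y$ and $v/\phi$ and their derivatives grow at most polynomially, while $\phi$ has Gaussian decay, so boundary terms at infinity vanish below.

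If $M'\le0$, then $L\ge0$ on functions orthogonal to $\phi$, strictly so if $M'<0$ (ref. 15). The stationary equation and the virial theorem give

$$\langle r^2\rangle=(p+4\mu)/8,\qquad \langle y^2\rangle=(7p+4\mu)/8.$$

On the dilation mode $\phi(\frac32-Z)$, the quadratic form of $L$ equals $M(8\mu-p)/4$. Thus Ohta's theorem covers $p\ge8\mu$, whereas $M'\le0$ implies $p\le8\mu$. It remains to treat states with

$$p\le8\mu,\qquad\text{and hence}\qquad \mu\ge1/\sqrt5. \tag{3}$$

The second bound follows from the uncertainty relation $\langle r^2\rangle\langle y^2\rangle\ge9/4$. Box 1 shows that (3) tightly constrains the profile.

---

**Box 1** Shape of a stationary state satisfying (3).

**a:** *The ratio $g=y/r$ is non-increasing.* Differentiating $y'+2y/r-y^2=\phi^2+\mu-r^2$ gives

$$(r^4\phi^2g')'=2r^4\phi^2g\,(g-1/g-\phi^2).$$

On a maximal interval where $g'>0$, the last bracket increases. Then $r^4\phi^2g'$ cannot rise from zero and return to zero, so there is no such interval.

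**b:** *The function $y$ is increasing.* Put $q=r^2$ and $\Lambda=1+r^2y'$. In this box a dot denotes $r\,d/dr$. Then

$$\Lambda=u^2+(1-Z)^2+q(\mu-q),\qquad \dot Z=Z+\Lambda-1,\qquad \dot\Lambda=2Z(\Lambda-u^2)-2q^2.$$

Integration from infinity gives $\phi^2\Lambda=\frac12r^2\phi^4+\int_r^\infty(s\phi^4+2s^3\phi^2)\,ds$. By part a, $\phi^2(sr)\ge\phi^2(r)e^{Z(1-s^2)}$, so

$$\Lambda\ge u^2\frac{2Z+1}{4Z}+q^2\frac{Z+1}{Z^2}. \tag{4}$$

Near the origin $\Lambda>1$. At a first return to $\Lambda=1$ we would have $\dot\Lambda\le0$, that is, $u^2\ge1-q^2/Z$. Equation (4) then gives $q^2\le Z(2Z-1)/(2Z+3)$. Integrating $\dot\Lambda$ from the origin, with $0<\dot Z\le2Z$, gives

$$0\ge Z(1-Z+Z^2/3)-\tfrac12q^2-\tfrac12Z(q-\mu)_+^2.$$

Insert $(q-\mu)_+^2\le q^4/(16\mu^2)\le5q^4/16$ and the bound on $q^2$, and multiply by $96(2Z+3)^2/Z$. The result is

$$0\ge68Z^4+60Z^3-687Z^2+96Z+1008.$$

This is impossible, since the right side equals $(Z-1.9)^2(68Z^2+318.4Z+277.44)+0.848Z+6.4416$.

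Thus $\log\phi$ is concave and $\dot Z\ge Z$. In particular $\phi^4(r)\ge b\phi^2(2r)$, which gives $p\ge b/8$.

**c:** *Everywhere, $u^2\le1.4$.* Let $\Pi(Z)=3Z-1.8Z^2+0.2Z^3$. Near the origin $u^2<\Pi$, because $u^2/Z\to3b/(b+\mu)<3$. At a first contact with $Z<1$ and $q\le\mu$,

$$r\frac{d}{dr}(\Pi-u^2)\ge\Pi'(Z)\,(\Pi+Z^2-Z)-2(1-Z)\Pi=(1-Z)Z^3(0.68-0.12Z)>0.$$

So no contact occurs, and $u^2\le\Pi\le1.4$ in this region. If $Z\le1$ still held at $q=\mu$, equation (4) would give

$$Z^2(1-Z)^2+\tfrac14u^2Z(2Z-1)\ge(Z+1)/5.$$

The left side is at most $1/16$ for $Z\le\frac12$, and at most $0.45Z-0.1$ for $\frac12\le Z\le1$, so this fails. The maximum of $u$, which is at $Z=1$, therefore lies in the region already bounded.

**d:** *Inner and outer populations.* At radius $x$, put $z=Z(x)$ and $\varpi(s)=\phi^2(sx)/\phi^2(x)$, and define

$$\zeta=\int_0^1s^2\varpi\,ds,\qquad \rho=\int_1^\infty s^2\varpi\,ds,\qquad \chi=\int_1^\infty s^2\varpi^2\,ds.$$

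Since $Z$ increases, $\zeta$ increases with $x$. Parts a and b give $e^{z(1-s^2)}\le\varpi\le e^{2z(1-s)}$. With the Gaussian tail bound $\int_1^\infty e^{z(1-s^2)}ds\ge1/(2z+1)$, they yield

$$\zeta\ge\frac13+\frac{2z}{15},\quad \frac1\zeta\ge3-\frac{3z}2,\quad \frac{z+1}{z(2z+1)}\le\rho\le\frac{2z^2+2z+1}{4z^3},\quad \frac1\chi\ge4z-2. \tag{5}$$

The enclosed fraction of atoms is $Q=\zeta/(\zeta+\rho)$, and the mean of $u^2$ on $[0,x]$ is $U=u^2\zeta$. We also have

$$1/\zeta\ge2.6-z,\qquad \rho\ge2\chi,\qquad U\le1.008. \tag{6}$$

For the first bound, $\zeta(0)=1/3$ and $\dot\zeta=1+(2z-3)\zeta$. Wherever $1/\zeta+z=2.6$, the dot derivative of this sum is at least $z^2-2z+1.04>0$. The second bound follows on integrating $\varpi(s)^2\le\varpi(\sqrt{2s^2-1})$, a consequence of part a.

For the third, parts b and c give $u^2\le1.4s^2e^{2-2s}$, where $s$ is the radius in units of the position of the maximum of $u$. At $s=1.69$ the unimodal function $s^2e^{2-2s}$ equals $0.7185\ldots$, and its running mean is $0.7174\ldots$. The mean has increased up to this point and cannot afterwards exceed $0.72$.

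---

We now construct the virial weight for a state with $p\le8\mu$ and $M'\ge0$. Define

$$\mathcal Lh=-L(\phi h)/\phi=(u^2h')'/u^2+2\phi^2h.$$

With $n_0=-v/\phi$,

$$\mathcal Ln_0=1,\qquad \mathcal L(\tfrac32-Z)=\phi^2+4r^2-2\mu.$$

These two modes can be compared by the following principle: *$\mathcal Lh/\phi^2$ cannot be non-decreasing on a maximal interval $J$ where $h'>0$.* To prove it, extend $h$ outside $J$ by constants, and shift it so that $\int\phi^4h=0$. If $\bar h$ is its mean on $J$ with weight $\phi^4$, positivity of $L$ gives

$$0<\int_J\left[\phi^2h'^2-2\phi^4(h-\bar h)^2\right]=-\int_J\phi^4(h-\bar h)\frac{\mathcal Lh}{\phi^2}.$$

Two non-decreasing functions cannot have a negative covariance, which proves the principle.

It follows at once that $n_0$ is non-increasing. Next take $h=\frac32-Z-\lambda n_0$ with $\lambda>0$. The derivative of $\mathcal Lh/\phi^2$ has the sign of $4r/y+4r^2-2\mu-\lambda$, which increases with $r$ by Box 1a. Applying the principle to $\pm h$ shows that an interval with $h'<0$ cannot precede one with $h'>0$. Since this holds for every $\lambda$, the function $n_0$ is convex in $Z$.

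Set $n=\theta(n_0-\langle n_0\rangle)$, with $\theta>0$ chosen so that $n(0)=3/2$. Define its displacement field by

$$\xi=\frac2{u^2}\int_0^ru^2n\,dr.\qquad\text{Then}\qquad \mathcal Ln=\theta+2k\phi^2,\quad k=\frac{\theta M'}{2M}\ge0. \tag{7}$$

For the dilation mode, the same formula would give $\xi=r$.

Let $\psi=\phi h$ be any radial state with $\int|\psi|^2=M$. Put $\delta=|\psi|^2-\phi^2$ and $D=\int\phi^2|h'|^2$. The differences from the values at $\phi$ are exactly

$$\Delta E=D-\tfrac12\int\delta^2,\qquad \Delta P=2\int\phi^2\delta+\int\delta^2.$$

Let $I=\int\alpha|\psi|^2$, where $\alpha=\int_0^r\xi\,dr$. Without feeding, the weighted virial identity is

$$\ddot I=F(\psi):=\int_0^\infty\left[4\xi'|(r\psi)'|^2-(\xi'''+4r\xi)|r\psi|^2\right]dr-\int|\psi|^4\operatorname{div}\xi,$$

where $\operatorname{div}\xi=\xi'+2\xi/r$. On substituting $r\psi=uh$, the coefficient of $-\delta$ is

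$$\xi'''+4(\xi'u')'/u+4r\xi+2\phi^2\operatorname{div}\xi.$$

This equals $2\mathcal Ln$, because $2n=\xi'+2\xi u'/u$. Since $F(\phi)=0$ and $\int\delta=0$,

$$F=4\int\xi'\phi^2|h'|^2-\int\delta^2\operatorname{div}\xi-4k\int\phi^2\delta. \tag{8}$$

We show below that $0\le\xi\le r$ and $0\le\operatorname{div}\xi\le3$, so (8) extends by approximation to all radial finite-energy solutions. The central estimate is that, with no restriction on the size of $\delta$,

$$\boxed{\;F\le4\,\Delta E-\frac1{100}\int\delta^2-2k\,\Delta P.\;} \tag{9}$$

To prove (9), we decompose $n$ into truncated dilations. Convexity in $Z$ supplies a positive measure $\nu$ on $0<R\le\infty$ such that

$$n=\int n_R\,d\nu,\qquad n_R=\tfrac32c_R-\min\{Z,Z(R)\},\qquad c_R=\tfrac23\langle\min\{Z,Z(R)\}\rangle.$$

Here $0<c_R\le1$ because $\langle Z\rangle=3/2$, and $\int c_R\,d\nu=1$. The total mass $\nu_0$ of $\nu$ is $-dn/dZ$ at the origin.

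Let $\xi_R$ be the displacement field of $n_R$, and put $\eta_R=c_Rr-\xi_R$. For $r\le R$,

$$\eta_R'=(1-c_R)[2+6(Z-1)\zeta],\qquad \operatorname{div}\eta_R=6(1-c_R)Z\zeta. \tag{10}$$

For $r\ge R$, the field $\xi_R$ is a positive multiple of $r\rho$. By (5), $(r\rho)'=2(Z-1)\rho-1\le0$ and $\operatorname{div}(r\rho)=2Z\rho-1\ge0$. Therefore

$$\eta_R'\ge c_R\quad(r\ge R),\qquad \operatorname{div}\eta_R\le\min\{3c_R,\ 6(1-c_R)Z\zeta\}\quad(\text{all }r). \tag{11}$$

The first entry of the minimum extends inside $R$ because $Z\zeta$ increases. The second extends outside $R$ because $n_R\ge\frac32c_R-Z$ and $\operatorname{div}\xi_R=2n_R+2y\xi_R$.

Box 2 uses these bounds to show that $\eta_R'\ge0$ and

$$\int\left[\operatorname{div}\eta_R-\tfrac73(1-c_R)\right]\delta^2\le4\int\eta_R'\phi^2|h'|^2. \tag{12}$$

---

**Box 2** Proof of inequality (12).

The case $R=\infty$ is trivial, so let $R$ be finite.

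**a:** *Reduction to a bound on the profile.* For a weight $W\ge0$, define

$$H_W(x)=\frac{x^2\rho^2}{M}\int_0^xW\phi^2u^2\,dr+\frac{x^2\zeta^2}{M}\int_x^\infty W\phi^2u^2\,dr.$$

Since $\langle|h|^2\rangle=1$,

$$|h(r)|^2-1=\int_0^\infty(|h|^2)'(x)\,[\mathbf 1_{r>x}-1+Q(x)]\,dx.$$

The bracket has squared norm $u(x)^4H_W(x)/M$ in $L^2(W\phi^2u^2dr)$. The Minkowski and Cauchy-Schwarz inequalities therefore give

$$\int W\delta^2\le4\int H_W\phi^2|h'|^2.$$

It suffices to prove $H_W\le\eta_R'$ for $W=[\operatorname{div}\eta_R-\frac73(1-c_R)]_+$. By (6) and (11), this weight vanishes where $Z\le0.728$.

**b:** *Two estimates.* We claim that

$$\frac{x^2\rho^2}{M}\int_0^x\mathbf 1_{Z\ge0.728}\,Z^2\phi^2u^2\,dr\le\Gamma_1,\qquad \frac{x^2\zeta^2}{M}\int_x^\infty\phi^2u^2\,dr\le\Gamma_2, \tag{13}$$

with $(\Gamma_1,\Gamma_2)=(0.585,\,0.18)$ for $z\le1.6$, and $(0.629,\,0.158)$ for $z>1.6$.

For the first estimate we may assume $z\ge0.728$. By (5), $Q\ge0.158$ at $z=0.728$. Inside $x$ we have $Z^2\phi^2\le1.4\,y(x)^2$, so the expression is at most $1.4z^2\rho^2(Q-0.158)$.

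Moreover, $z^2\rho^2Q\le8/15$. For $z\ge2.6$ this follows from (5) and $Q\le1$. For $0.728\le z\le2.6$, bound it by $z^2\rho^2/[1+(2.6-z)\rho]$, which increases with $\rho$. Inserting the upper bound on $\rho$ reduces the claim to

$$(2z^2-4.4z+0.4)^2+(-6.56z^2+26.72z-15.16)\ge0.$$

The concave quadratic is positive at both endpoints, so this holds.

The first expression in (13) is thus at most $1.4(8/15)(1-0.158/Q)$. In general $Q\le1$. For $z\le1.6$ we have $\rho\ge0.6/z$, and hence

$$Q\le z/(1.56+0.4z)\le8/11. \tag{14}$$

These give the two values of $\Gamma_1$.

By (5) and (6), the second expression in (13) satisfies

$$UQ\chi\le\frac{U}{1/\chi+2/\zeta}\le\frac{U}{3.2+2z}.$$

Using $U\le1.4/(2.6-z)$ for $z\le1.2$, and $U\le1.008$ otherwise, gives $\Gamma_2$.

**c:** *The region $x\ge R$.* Put $\beta=7(1-c_R)/(3c_R)$. If $\beta\ge3$, then $W=0$. Otherwise (11) and (6) give

$$\frac W{c_R}\le3-\beta,\qquad \frac W{c_R}\le\beta\,\frac{25Z-18.2}{7(2.6-Z)}\quad(0.728\le Z<2.6).$$

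The second bound divided by $Z^2$ is increasing. The two bounds meet at $Z=18.2/j$, where $j=7+6\beta\in(7,25)$. Thus $W/c_R\le(3-\beta)(jZ/18.2)^2$, and (13) gives

$$\frac{H_W}{c_R}\le\frac{25-j}{6}\left(\frac{\Gamma_1j^2}{18.2^2}+\Gamma_2\right).$$

In the two ranges of $z$, this is at most $0.0003(25-j)(j^2+100)$ and $(0.0019/6)(25-j)(j^2+84)$, respectively. The maxima lie at $j=14.34\ldots$ and $j=14.77\ldots$, and both are below $0.98$. Hence $H_W\le c_R\le\eta_R'$.

**d:** *The region $x\le R$.* By (10) and (11), it suffices to show that

$$H_{W_*}\le2+6(z-1)\zeta,\qquad W_*=(6Z\zeta-\tfrac73)_+. \tag{15}$$

Let $r_*$ be the radius where $6Z\zeta=7/3$. Then $z_*=Z(r_*)$ lies between $0.728$ and $7/6$.

Suppose first that $x\ge r_*$. For $r_*\le r\le x$,

$$W_*(r)\le6z\zeta(x)\frac{25Z-18.2}{18Z}\le2.33\,z\zeta(x)Z^2.$$

In the outer integral, use $6Z\zeta\phi^2u^2=-3MQ(\phi^2)'$ and integrate by parts. Together with (13), this gives

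$$H_{W_*}\le(2.33\,\Gamma_1z+3QU)\zeta+\tfrac23\Gamma_2.$$

Since $\frac23\Gamma_2\le0.12$ and $1/\zeta\ge2.6-z$, inequality (15) follows from

$$3QU\le(4.12-2.33\,\Gamma_1)z-1.112.$$

For $z>1.6$, the left side is at most $3.024$ and the right side exceeds $3.12$. For $0.728\le z\le1.6$, equation (14) bounds the left side by the convex function $4.2[1/(2.6-z)-1.5/(3.9+z)]$. Its endpoint values are below $0.883$ and $3.06$, while those of the right side exceed $0.89$ and $3.28$.

Finally, suppose that $x<r_*$. Since $\zeta(r_*)=7/(18z_*)\le0.535$, equation (14) gives

$$H_{W_*}(r_*)\le4.2\,Q(r_*)\zeta(r_*)^2+0.12\le z_*.$$

Inside $r_*$, the function $H_{W_*}$ is proportional to $x^2\zeta^2$, and $x^2/r_*^2\le z/z_*$. Hence $H_{W_*}\le z$. The right side of (15) is at least $z$: use $1/\zeta\ge3-3z/2$ for $z\le1$, and the lower bound $2$ for $1\le z\le7/6$. This proves (12).

---

Integrating over $\nu$ gives $\int\eta_R\,d\nu=r-\xi$, and with it the stated bounds on $\xi$. Equations (8) and (12) give

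$$F\le4\,\Delta E-\left(\frac{10-7\nu_0}{3}-2k\right)\int\delta^2-2k\,\Delta P.$$

It remains to bound $\nu_0$. Evaluating $\mathcal Ln$ at the origin gives

$$\theta+2kb=3b-2\nu_0(b+\mu).$$

Averaging $\mathcal Ln$, with $n\ge\frac32-\nu_0Z$ and $\langle\phi^2Z\rangle=3p/4$, gives

$$\theta+2kp=2\langle\phi^2n\rangle\ge3p-\tfrac32\nu_0p.$$

Subtracting, and using $\mu\ge p/8$ and $b/8\le p<b$, we find

$$\nu_0\le(3-2k)\frac{b-p}{2b-5p/4}\le\frac{28}{59}(3-2k).$$

Thus $(10-7\nu_0)/3\ge(2+392k)/177>1/100+2k$, which proves (9).

Theorem 1 now follows. Let $\phi=\phi_{\mu_0}$ with $M'(\mu_0)=0$. Then (3) holds, $k=0$, and $\int\phi^4\operatorname{div}\xi=4\int\phi^4n=2\theta M$. Consider

$$\Phi_\mu=(1+\kappa)^{-1/2}\phi_\mu,\qquad 1+\kappa=M(\mu)/M(\mu_0),\qquad \sigma=\mu-\mu_0.$$

This state has the same atom number as $\phi$ and is stationary when the interaction is multiplied by $1+\kappa$. Hence

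$$F(\Phi_\mu)=\kappa\int\Phi_\mu^4\operatorname{div}\xi,\qquad \partial_\mu E(\Phi_\mu)=2\kappa(\Phi_\mu^3,\partial_\mu\Phi_\mu). \tag{16}$$

Here $\kappa=O(\sigma^2)$, so $\Delta E=O(\sigma^3)$, while $\int\delta^2\sim4\sigma^2\int\phi^2v^2$. Inequality (9) therefore forces $M''(\mu_0)<0$. Also, $M'>0$ for $\mu\le0$, where $p>8\mu$, and $M\to0$ in the ideal-gas limit $\mu\to3$. So there is exactly one critical point $\mu_c$. The states with $\mu>\mu_c$ have $M'<0$ and are orbitally stable by the standard slope criterion[16].

At $\mu_c$, every radial state with $N_c$ atoms and $\Delta E<0$ obeys $\ddot I\le4\Delta E<0$. Since $I\ge0$, it collapses. Such states exist arbitrarily near $\phi$: because $(\phi^3,v)=-M_c/2$, equation (16) gives $\Delta E<0$ for $\Phi_\mu$ with $\mu$ slightly below $\mu_c$.

For $\mu<\mu_c$ with $p\le8\mu$, normalize $\phi(1+\epsilon n)$ to the atom number of $\phi$. For small $\epsilon>0$,

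$$\Delta E\sim-2k\epsilon^2\int\phi^4n<0,\qquad \Delta P\sim4\epsilon\int\phi^4n>0.$$

As in ref. 6, the minimizing property of $\phi$ prevents $\Delta P$ from vanishing while $\Delta E<0$. Inequality (9) again gives collapse. Ohta's theorem covers $p\ge8\mu$, and Theorem 1 is proved.

We turn to the growing condensate. From now on $\phi=\phi_{\mu_c}$, and $c$ and $C$ denote positive constants independent of $\gamma$. Put $\kappa=K(\gamma t)$. The field $\Psi=(1+\kappa)^{-1/2}\psi$ satisfies $\int|\Psi|^2=M_c$ and evolves without feeding under the energy $E_\kappa=E-\kappa P/2$. We follow it through three stages.

In the first stage, $\Psi$ follows the stable state $\Phi=\Phi_\mu$ with the same $\kappa$. Here $\sigma=\mu-\mu_c>0$, and $-\partial_\mu\kappa$ is comparable to $\sigma$. Thus $-\dot\mu$ is comparable to $\gamma/\sigma$, and $|\ddot\mu|\le C\gamma^2/\sigma^3$. With $L$ evaluated at $\phi_\mu$, the tangent $V=\partial_\mu\Phi$ obeys

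$$LV=\Phi+(\partial_\mu\kappa)\Phi^3,\qquad (\Phi,V)=0.$$

So $(V,LV)=(\partial_\mu\kappa)(\Phi^3,V)$ is positive and comparable to $\sigma$. Write

$$\Psi=e^{i\Theta}(\Phi+f),\qquad f=f_1+if_2=aV+w,\qquad (\Phi,f_2)=(\Phi^3,\operatorname{Re}w)=0,$$

with $a$ real. Normalization gives $2(\Phi,f_1)=-\int|f|^2$. The operator $L+2\phi_\mu^2$ has ground state $\Phi$, with eigenvalue zero and a gap above it. Therefore the excess energy $e=E_\kappa(\Psi)-E_\kappa(\Phi)$ satisfies

$$e\ge c(\sigma a^2+\|w\|^2)-C\|f\|^3. \tag{17}$$

Assume for now that $\|f\|\le\epsilon_0\sigma$, with $\epsilon_0$ small enough to absorb the cubic term. The equation of motion gives

$$\dot e=-2\dot\kappa(\Phi^3,f_1)+O(\gamma\|f\|^2),$$

$$\partial_tf_2=-Lf_1-(\dot\Theta+\mu)(\Phi+f_1)+(1+\kappa)\left[\Phi(3f_1^2+f_2^2)+|f|^2f_1\right].$$

For $\sigma^2\ge\gamma$, differentiating $(\Phi,f_2)=0$ gives $\dot\Theta+\mu=-a+O(\sigma\|f\|)$. Consequently,

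$$\frac d{dt}(V,f_2)=-(\partial_\mu\kappa)(\Phi^3,f_1)+a^2\int\left(\tfrac32v^2+3\phi v^3\right)+O\left(\sigma a^2+|a|\|w\|+\|w\|^2+|\dot\mu|\|w\|\right).$$

Differentiating $Lv=\phi$ shows that the integral equals $M''(\mu_c)/4<0$.

Now set $\mathcal G=e-2\dot\mu(V,f_2)+C_1\gamma^2/\sigma^2$. For large $C_1$ this is comparable to $e+\gamma^2/\sigma^2$. In $\dot{\mathcal G}$ the terms containing $(\Phi^3,f_1)$ cancel, and the leading $a^2$ term is negative. This leaves

$$\dot{\mathcal G}\le C|\dot\sigma|\left(\sigma^{-1/2}\mathcal G+\gamma\sigma^{-2}\sqrt{\mathcal G}\right).$$

Since $\sigma^{-1/2}$ is integrable, Gronwall's inequality gives

$$\sqrt e\le o(\gamma^{3/5})+C\gamma/\sigma,\qquad \|f\|\le C\sqrt{e/\sigma}. \tag{18}$$

By continuity, the assumption $\|f\|\le\epsilon_0\sigma$ therefore holds as long as $\sigma$ exceeds a large fixed multiple of $\gamma^{2/5}$.

In the second stage, the condensate passes the limit. Put $\ell=\gamma^{1/5}$ and start at a time $t_0=-C_2/\ell$, with $C_2$ large enough for (18) to apply. For $|t|\le C/\ell$ we have $\kappa=O(\ell^4)$. The quantity $\mathcal E=\Delta E-\kappa\Delta P/2$ obeys

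$$\dot{\mathcal E}=-\tfrac12\dot\kappa\,\Delta P,\qquad \mathcal E(t_0)=O(\ell^6).$$

Decompose $\Psi$ as before, but about $\phi$. While $\|f\|=O(\ell^2)$, both $\mathcal E$ and $\Delta E$ are $O(\ell^6)$. Equation (17) at $\sigma=0$ then gives $\|w\|=O(\ell^3)$.

Define $X=-\theta\int\alpha\delta\big/\int\phi^2\xi^2$. Since $\operatorname{div}(\phi^2\xi)=-2\theta\phi v$, we have $X=-a+O(\ell^3)$. The virial identity gives, exactly,

$$\ddot X=\frac{\theta}{M_c\langle\xi^2\rangle}\left[\kappa\int|\Psi|^4\operatorname{div}\xi-F(\Psi)\right].$$

By (8), $F$ is a constant times $a^2$, up to $O(\ell^5)$. Equation (16) fixes the constant, and we obtain

$$\ddot X=A(\kappa+BX^2)+O(\ell^5),\qquad A=\frac{2\theta^2}{\langle\xi^2\rangle},\quad B=-\frac{M''(\mu_c)}{2M_c},\quad \Omega^4:=4A^2B. \tag{19}$$

Rescale by

$$t=t_1\tau,\qquad X=\frac{6Y}{ABt_1^2},\qquad t_1=\left(\frac{24}{\Omega^4\gamma}\right)^{1/5}.$$

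Then $Y''=6Y^2+\tau+O(\ell)$. This remains valid while $Y$ is bounded, since $\|f\|\le C|X|+O(\ell^3)$.

Let $\gamma\to0$. As $C_2$ is arbitrary, (18) shows that every sequence has a subsequence converging to a solution of the Painlevé equation with

$$Y=-\sqrt{-\tau/6}+O(|\tau|^{-3/4}),\qquad Y'=O(|\tau|^{-1/2})\qquad(\tau\to-\infty).$$

The real tritronquée solution $Y_0$ equals $-\sqrt{-\tau/6}+O(\tau^{-2})$ and is increasing for large negative $\tau$. It is regular up to its first pole $\tau_*$, where $Y_0\sim(\tau-\tau_*)^{-2}$ (refs 17, 18).

For $d=Y-Y_0$, consider $\frac12d'^2-6Y_0d^2-2d^3$. For large negative $\tau$ this is positive unless $d=d'=0$, and its derivative is $-6Y_0'd^2\le0$. It also tends to zero at $-\infty$. Hence $d=0$, and $Y\to Y_0$ uniformly on compact subsets of $\tau<\tau_*$. In particular, the solution survives until $(\tau_*-o(1))t_1$.

In the third stage the amplitude is no longer small, but (9) still holds. Let $S_\delta(t)=\int_{t_0}^t(\int\delta^2)\,dt$, with $t\le(\tau_*+1)t_1$. At any amplitude, $|\Delta P|\le C(\ell^2+\ell^{-2}\int\delta^2)$. It follows that

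$$|\mathcal E|\le C(\ell^6+\ell^3S_\delta),\qquad \int_{t_0}^t|\Delta E|\,dt\le C(\ell^5+\ell^2S_\delta).$$

Integrating the exact equation for $\ddot X$, using (9) and $\dot X(t_0)=O(\ell^3)$, gives $\dot X\ge cS_\delta-C\ell^3$.

Also, $X\le C\int\alpha\phi(\phi-|\Psi|)$. The gap of $L+2\phi^2$ therefore gives $X_+^2\le CD=C(\Delta E+\frac12\int\delta^2)$. Combining these bounds, in scaled variables,

$$Y'\ge c\int_{\tau_0}^{\tau}Y_+^2\,d\tau-C,\qquad \tau_0=t_0/t_1.$$

Choose $\tau_1<\tau_*$ so close to the pole that, for small $\gamma$, $Y(\tau_1)>0$ and the right side is positive at $\tau_1$. At later times $S=\int_{\tau_1}^\tau Y^2d\tau$ satisfies $Y'\ge cS$. Hence $(Y^3)'\ge3cSS'$, and

$$S'\ge\left[Y(\tau_1)^3+\tfrac32cS^2\right]^{2/3}.$$

This forces $S$ to diverge within a time $CY(\tau_1)^{-1/2}$, so the solution must have collapsed by then. Letting $\gamma\to0$ and then $\tau_1\to\tau_*$ shows that collapse occurs at $t=(\tau_*+o(1))t_1$. Evaluating $N_0$ at this time gives (2) and proves Theorem 2.

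The law depends on the growth history only through the rate at $N_c$. It thus applies both to exponential, Bose-enhanced growth and to the saturated growth reported in ref. 2. The equation for $\Psi$ also describes a slow ramp of the scattering length at fixed atom number, the method used with $^{85}$Rb (ref. 19). Linearizing (19) gives a breathing frequency $\Omega(1-N_0/N_c)^{1/4}$, the softening law of ref. 5. A measurement of that frequency would leave no adjustable parameter in (2).

These are mean-field results, and the growth law assumes spherical symmetry. Equation (1) omits damping and the inelastic losses that end a real collapse. It also omits tunnelling and thermal activation, which can trigger collapse below $N_c$ (refs 2, 5, 7). Equation (2) is therefore the deterministic threshold against which those effects can be measured, and it does not describe the later cycles.

To our knowledge, this is the first proof that a slowly fed, undamped condensate in a three-dimensional spherical trap follows its metastable state to the stability limit and then collapses. The soft-mode virial inequality connects the small motion near the limit to the singularity, and so determines both the time of the collapse and the number of atoms present.
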